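\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\tAC}{\widetilde{\mathcal{AC}}}
\newcommand{\GI}{\mathcal{GI}_{\mathcal B}}
\newcommand{\bK}{\mathbf K}
\newcommand{\bD}{\mathbf D}
\newcommand{\bS}{\mathbf S}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
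\newcommand{\bT}{\mathbf T}
\newcommand{\bi}{\mathbf i}

\title[Krause's recollement and dualizability]{Krause's recollement, dualizability,\\
and compact complexes of injectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cG$ be a Grothendieck category. We prove that Krause's recollement for
$\bK(\Inj\cG)$ exists whenever the derived category of $\cG$ is dualizable, in
particular whenever it is compactly generated. If $\cG$ is locally type
$FP_\infty$, dualizability is necessary and sufficient, both for this recollement
and for Gillespie's recollement of the derived category $\bD(\AC)$ of absolutely
clean objects. We determine the compact objects of $\bK(\Inj\cG)$ for every
$\cG$, identify $\bD(\AC)$ with the subcategory they generate, and answer a
question of Gillespie. We also show that Gorenstein injective envelopes and model
structures exist exactly when Gorenstein injectives are closed under products,
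and that dualizability implies this. An explicit locally noetherian category has
the recollement although its derived category has no nonzero compact object.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cG$ be a Grothendieck category. Write $\bK=\bK(\Inj\cG)$ for the homotopy
category of complexes of injectives, $\bD=\bD(\cG)$ for the derived category, and
$\bS\subseteq\bK$ for the subcategory of acyclic complexes. The canonical functor
$Q\colon\bK\to\bD$ has a fully faithful right adjoint $\bi$, given by
K-injective resolution. Thus $\bD\simeq\bK/\bS$, and
\[
\bS\longrightarrow\bK\xrightarrow{\ Q\ }\bD
\]
is a recollement exactly when $Q$ also has a left adjoint. This is
\emph{Krause's recollement}.

Following Gillespie \cite{Gi}, an object $F$ is of \emph{type $FP_\infty$} if all
the functors $\Ext^n(F,-)$ preserve direct limits. Let $\cP$ be the class of these
objects. The category $\cG$ is \emph{locally type $FP_\infty$} if $\cP$ generates
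it. Examples are all module categories and all locally coherent, in particular
all locally noetherian, categories. In such a category, $\AC$ denotes the class of
\emph{absolutely clean} objects, those $A$ with $\Ext^1(\cP,A)=0$, and $\tAC$
denotes the class of acyclic complexes with cycles in $\AC$. Put
$\bD(\AC)=\bK(\AC)/\tAC$, and let $\bS(\AC)$ be the kernel of the canonical functor
$\bD(\AC)\to\bD$. A complex of injectives is \emph{AC-injective} if every chain
map to it from a complex in $\tAC$ is null-homotopic.

\subsection*{Previous results}
The main theorems of \cite{Gi} are the following.
\begin{enumerate}
\item[(G1)] If $\cG$ is locally type $FP_\infty$, then $\bD(\AC)$ is compactly
generated and equivalent to the homotopy category of AC-injective complexes.
Gillespie asks ``if or when'' every complex of injectives is AC-injective.
\item[(G2)] If $\cG$ has generators of finite projective dimension, then Krause's
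recollement exists. If these generators are also of type $FP_\infty$, then
$\bS(\AC)\to\bD(\AC)\to\bD$ is a recollement of compactly generated categories.
\item[(G3)] Under the last hypothesis, $\cG$ has a cofibrantly generated abelian
model structure whose fibrant objects are the Gorenstein AC-injectives.
\end{enumerate}
The best other results known to us on these three topics are as follows.

\emph{Compact objects.} The category $\bK$ is always well generated \cite{N14}.
It is compactly generated, with compact objects $\bD^b(\operatorname{fp}\cG)$, if
$\cG$ is locally noetherian (Krause \cite{K05}) or locally coherent
(\v{S}\v{t}ov\'{\i}\v{c}ek \cite{St}).

\emph{Recollement.} Krause \cite{K05} obtained the recollement for locally
noetherian $\cG$ with $\bD$ compactly generated. He asked in which generality
products of acyclic complexes of injectives are acyclic. Becker \cite{Be} treated
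modules over any ring. Hrbek and Pavon \cite{HP} treated locally coherent $\cG$
with $\bD$ compactly generated. Neeman \cite{N14} gave a locally noetherian
category in which the recollement fails.

\emph{Gorenstein injectives.} After work of Krause \cite{K05} and of
\v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}, Estrada and Gillespie
\cite{EG} proved that the Gorenstein injective cotorsion pair, or any of its
usual variants, is complete if and only if its left class contains a generating
set. They verify this when there are generators of finite projective dimension.

\subsection*{New results}
A presentable stable $\infty$-category is \emph{dualizable} if it is a retract,
by colimit-preserving functors, of a compactly generated one; see
\cite[\S D.7.3]{SAG} for equivalent definitions. Call a morphism $g\colon N\to M$
of $\cG$ \emph{$\bD$-compact} if, for every morphism
$f\colon M\to\bigoplus_{n\ge0}Y_n$ in $\bD$, the composite $fg$ factors through a
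finite subsum.

\begin{mainthm}\label{A}
For a Grothendieck category $\cG$, consider the following conditions.
\begin{enumerate}
\item The derived $\infty$-category of $\cG$ is dualizable.
\item There are a compactly generated triangulated category $\bT$ and exact
coproduct-preserving functors $u\colon\bD\to\bT$ and $v\colon\bT\to\bD$ with
$vu\cong\mathrm{id}$.
\item Every $M\in\cG$ is the sum of the images of the $\bD$-compact morphisms
$N\to M$.
\item Products of acyclic complexes of injectives are acyclic.
\item $\bS\to\bK\to\bD$ is a recollement.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Leftrightarrow(5)$.
If $\cG$ is locally type $FP_\infty$, all five conditions are equivalent to each
other and to
\begin{enumerate}
\item[(6)] $\bS(\AC)\to\bD(\AC)\to\bD$ is a recollement.
\end{enumerate}
When \textup{(6)} holds, $\bS(\AC)$ is compactly generated.
\end{mainthm}

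So Krause's recollement exists for \emph{every} Grothendieck category with
compactly generated derived category. This removes the coherence hypothesis from
\cite{HP}. For locally type $FP_\infty$ categories, the theorem replaces the
hypotheses of (G2) by a necessary and sufficient condition and answers Krause's
question. By (2), the answer depends only on the triangulated category $\bD$.

As in \cite{HP}, an object $C\in\bD^b(\cG)$ is of \emph{type $FP_\infty$} if
$\Hom_{\bD}(C,-[n])\colon\cG\to\mathrm{Ab}$ preserves direct limits for all
$n\in\mathbb Z$. Let $\bK^c$ be the subcategory of compact objects of $\bK$. The
next theorem strengthens (G1).

\begin{mainthm}\label{B}
\begin{enumerate}
\item For every Grothendieck category $\cG$, the compact objects of $\bK$ are, up
to isomorphism, exactly the $\bi C$ with $C\in\bD^b(\cG)$ of type $FP_\infty$.
\item If $\cG$ is locally type $FP_\infty$, then $\bK^c\simeq\bD^b(\cP)$, and the
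canonical functor $\bK\to\bD(\AC)$ restricts to an equivalence on the localizing
subcategory generated by $\bK^c$. In particular $\bD(\AC)^c\simeq\bD^b(\cP)$.
\item If $\cG$ is locally type $FP_\infty$, then every complex of injectives is
AC-injective if and only if $\bK$ is compactly generated.
\end{enumerate}
\end{mainthm}

For the third theorem, let $\cB=\{B:\Ext^1(\mathcal S,B)=0\}$, where $\mathcal S$
is a set of objects. Let $\cT_\cB$ be the class of acyclic complexes of injectives
$X$ such that $\Hom(B,X)$ is acyclic for all $B\in\cB$. Let $\GI$ be the class of
cycle objects of these complexes. Taking for $\cB$ the injective, FP-injective or
absolutely clean objects gives the Gorenstein injective, Ding injective or
Gorenstein AC-injective objects. We write ${}^\perp\GI$ for the left
$\Ext^1$-orthogonal.

\begin{mainthm}\label{C}
For every Grothendieck category $\cG$ and every such $\cB$, the following are
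equivalent.
\begin{enumerate}
\item $\GI$ is closed under products.
\item $\cT_\cB$ is closed under products.
\item ${}^\perp\GI$ contains a generator of $\cG$.
\item $\cG$ has a cofibrantly generated abelian model structure in which every
object is cofibrant and the class of fibrant objects is $\GI$.
\item Every object has a $\GI$-envelope.
\item Every object has a $\GI$-preenvelope.
\end{enumerate}
These conditions hold whenever Krause's recollement exists. In particular they
hold whenever the derived category is compactly generated, or just dualizable.
\end{mainthm}

The implications $(3)\Leftrightarrow(4)$ and $(3)\Rightarrow(5)$ are from
\cite{EG}. What is new is that each of (1), (2), (6) suffices, and the last
assertion.

\begin{mainthm}\label{D}
\begin{enumerate}
\item There is a nonzero locally noetherian Grothendieck category that satisfies
all conditions of Theorem~\ref{A}, although it has no nonzero object of finite
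projective dimension and its derived category has no nonzero compact object.
\item For $R=k[x_1,x_2,\dots]/(x_1,x_2,\dots)^2$, with $k$ a field, $\bK(\Inj R)$
is not compactly generated. Hence not every complex of injectives is
AC-injective.
\item There is a locally noetherian Grothendieck category in which some object
has no Gorenstein injective preenvelope.
\end{enumerate}
\end{mainthm}

Part (1) shows that ``dualizable'' cannot be replaced by ``compactly generated''
in the equivalence of Theorem~\ref{A}. It also shows that the theorem goes beyond
\cite{K05,Gi,HP} even for locally noetherian categories. Part (3), which is
modelled on Neeman's counterexample \cite{N14}, shows that the conditions of
Theorem~\ref{C} can fail.

\section{Preliminaries}

Complexes are graded cohomologically, and objects of $\cG$ are regarded as
complexes in degree $0$. We write $\sigma_{\ge m}Y\subseteq Y$ for the brutal
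truncation and $\tau_{\le m}Y\subseteq Y$ for the canonical truncation. The
complex $D^n(M)$ is $M\xrightarrow{1}M$ in degrees $n,n+1$. We fix a generator $U$
of $\cG$. Products in $\bK$ are computed termwise.

Let $X$ be a complex of injectives and $C$ a complex with $C^i=0$ for $i<a$.
Bounded below complexes of injectives are K-injective, so
\begin{equation}\label{trunc}
\Hom_{\bK(\cG)}(C,X)=\Hom_{\bK(\cG)}(C,\sigma_{\ge m}X)
=\Hom_{\bD}(C,\sigma_{\ge m}X)\qquad(m<a).
\end{equation}
If $Y$ is the union of subcomplexes $Y_0\subseteq Y_1\subseteq\cdots$, there is an
exact sequence
\begin{equation}\label{tel}
0\to\bigoplus_nY_n\xrightarrow{1-s}\bigoplus_nY_n\to Y\to0,
\end{equation}
where $s$ is induced by the inclusions.

The next two lemmas are known; compare \cite[Prop.~3.2]{Gi2} and
\cite[Thm.~4.2]{Gi}. We include proofs of the forms we need.

\begin{lemma}\label{perp}
Let $X$ be a complex of injectives. Let $\mathcal W(X)$ be the class of complexes
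$W$ for which the total complex $\Hom(W,X)$ is acyclic. Then $\mathcal W(X)$
contains all contractible complexes and all bounded below acyclic complexes. It
has the two-out-of-three property for short exact sequences, and it is closed
under shifts, transfinite extensions, coproducts and direct limits.
\end{lemma}

\begin{proof}
Bounded below acyclic complexes belong to $\mathcal W(X)$ by \eqref{trunc}.
Two-out-of-three holds because $\Hom(-,X)$ is exact. We have
$\Ext^1_{\Ch(\cG)}(W,X[n])\cong H^{n+1}\Hom(W,X)$, so Eklof's lemma
\cite[Lemma~6.2]{Ho} gives closure under transfinite extensions. Only closure
under direct limits still needs an argument.

By Iwamura's lemma \cite[1.6--1.7]{AR}, it suffices to treat a continuous
well-ordered system $(W_\alpha)_{\alpha<\lambda}$ in $\mathcal W(X)$. For
$\beta\le\lambda$ put
\[
Z_\beta=\ker\Bigl(\bigoplus_{\alpha<\beta}W_\alpha\to
\varinjlim_{\alpha<\beta}W_\alpha\Bigr).
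\]
These form a continuous chain of subobjects. Projection identifies $Z_{\beta+1}$
with $\bigoplus_{\alpha<\beta}W_\alpha$. Hence
$Z_{\beta+1}/Z_\beta\cong\varinjlim_{\alpha<\beta}W_\alpha$, which is $0$,
$W_{\beta-1}$ or $W_\beta$. So $Z_\lambda\in\mathcal W(X)$, and two-out-of-three
finishes the proof.
\end{proof}

A complex is \emph{coacyclic} if it lies in $\mathcal W(X)$ for every complex of
injectives $X$.

\begin{lemma}\label{rho}
Every complex $Y$ admits an exact sequence $0\to Y\to\rho Y\to W\to0$, where
$\rho Y$ is a complex of injectives and $W$ is a transfinite extension of
contractible complexes. This defines a left adjoint $\rho\colon\bK(\cG)\to\bK$ of
the inclusion, whose kernel consists of the coacyclic complexes. Moreover:
\begin{enumerate}
\item $Y\to\rho Y$ is a quasi-isomorphism, and $\rho Y\cong\bi Y$ if $Y$ is bounded
below;
\item $\bK$ has coproducts $\coprod X_\alpha=\rho(\bigoplus X_\alpha)$, and $Q$
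preserves them;
\item $\rho$ takes short exact sequences of complexes, naturally, to triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the small object argument to the monomorphisms $D^n(U')\to D^n(U)$, where
$U'\subseteq U$ and $n\in\mathbb Z$. Their cokernels are contractible, and the
resulting complex $\rho Y$ has injective terms by Baer's criterion. The complex
$W$ is acyclic by exactness of direct limits, and coacyclic by Lemma~\ref{perp}.
Thus $\Hom(\rho Y,X)\to\Hom(Y,X)$ is a quasi-isomorphism for $X\in\bK$. This gives
the adjunction, its kernel, and (2).

If $Y$ is bounded below, the cone of a bounded below injective resolution
$Y\to\bi Y$ is coacyclic. This gives (1). For an exact sequence
$0\to Y'\to Y\to Y''\to0$, the natural map $\operatorname{Cone}(Y'\to Y)\to Y''$
is an epimorphism with contractible kernel. So $\rho$ inverts it, which gives (3).
\end{proof}

\section{Compact objects: proof of Theorem~\ref{B}}

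\begin{lemma}\label{h}
Let $C$ be a bounded complex of type $FP_\infty$. For a complex $Y$ put
\[
h^n_C(Y)=\varinjlim_{m\to-\infty}\Hom_{\bD}\bigl(C,(\sigma_{\ge m}Y)[n]\bigr).
\]
Then $h^n_C\colon\Ch(\cG)\to\mathrm{Ab}$ preserves direct limits, and $Y\to\rho Y$
induces isomorphisms
\[
h_C^n(Y)\cong h^n_C(\rho Y)\cong\Hom_{\bK}(\bi C,\rho Y[n]).
\]
\end{lemma}

\begin{proof}
Brutal truncation is exact, so $h_C^*$ takes short exact sequences to long exact
sequences.

Suppose $C^i=0$ for $i>b$. Fix $m,n$ and choose $l>\max(m,b+n+1)$. Then
$\Hom_{\bD}(C,(\sigma_{\ge l}Y)[j])=0$ for $j=n,n+1$. Therefore
\[
\Hom_{\bD}\bigl(C,(\sigma_{\ge m}Y)[n]\bigr)\cong
\Hom_{\bD}\bigl(C,(\sigma_{\ge m}Y/\sigma_{\ge l}Y)[n]\bigr).
\]
The complex on the right has a natural finite filtration with quotients
$Y^i[-i]$, $m\le i<l$. By the hypothesis on $C$ and the five lemma, the right side
preserves direct limits in $Y$. Hence so does $h^n_C$.

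If $Y$ is contractible, each inclusion $\sigma_{\ge m}Y\to\sigma_{\ge m-1}Y$ is
null-homotopic, so $h_C^*(Y)=0$. By transfinite induction $h^*_C$ vanishes on
transfinite extensions of contractible complexes. This gives the first
isomorphism. The second follows from \eqref{trunc} and $\rho C\cong\bi C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(1)]
Let $C$ be a bounded complex of type $FP_\infty$. By Lemmas~\ref{rho} and~\ref{h},
\[
\Hom_{\bK}\Bigl(\bi C,\coprod X_\alpha\Bigr)=h_C^0\Bigl(\bigoplus X_\alpha\Bigr)
=\bigoplus h^0_C(X_\alpha)=\bigoplus\Hom_{\bK}(\bi C,X_\alpha).
\]
So $\bi C$ is compact.

Conversely, let $X\in\bK$ be compact, and put $t^n(Y)=\Hom_{\bK}(X,\rho Y[n])$.
The functors $t^n$ on $\Ch(\cG)$ preserve coproducts, vanish on coacyclic
complexes, and take short exact sequences naturally to long exact sequences. By
\eqref{tel} they take countable increasing unions to direct limits.

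Apply this to $X=\bigcup_m\sigma_{\ge-m}X$ and $1_X\in t^0(X)$. We find that $X$ is
a retract in $\bK$ of some $\sigma_{\ge-m}X$. So $X$ is K-injective and its
cohomology is bounded below. Likewise $X=\bigcup_m\tau_{\le m}X$ is a retract of
some $\rho\tau_{\le m}X$, so its cohomology is bounded above. Thus $X\cong\bi C$
with $C\in\bD^b(\cG)$, and $t^n(M)=\Hom_{\bD}(C,M[n])$ for $M\in\cG$.

It remains to show that $t^n$ preserves direct limits in $\cG$. Fix a directed
poset $I$. Let $\mathcal Y$ be the class of $I$-indexed systems $(Y_i)$ of
complexes for which
\[
\varinjlim t^n(Y_i)\to t^n(\varinjlim Y_i)
\]
is bijective for all $n$. This class has the two-out-of-three property and is
closed under coproducts. By \eqref{tel} it is closed under countable increasing
unions. It contains two kinds of systems:
\begin{itemize}
\item the system $i_!Z$, for $i\in I$ and a complex $Z$, which is constant with
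value $Z$ on $\{j\ge i\}$ and zero elsewhere;
\item every system of contractible complexes, since its direct limit is coacyclic
by Lemma~\ref{perp}.
\end{itemize}
Let $M=(M_i)$ be a system in $\cG$. The canonical map $\bigoplus_i i_!M_i\to M$ is
a split epimorphism at each index. Repeating this construction on kernels gives a
resolution $P=(\cdots\to P^{-1}\to P^0)\to M$. Its terms are coproducts of systems
$i_!Z$, and the kernel of $P\to M$ is contractible at each index. Each bounded
complex $\sigma_{\ge-m}P$ belongs to $\mathcal Y$. Hence so does their union $P$,
and hence so does $M$.
\end{proof}

For the rest of this section let $\cG$ be locally type $FP_\infty$. We use the
following facts from \cite[Props.~3.3 and~3.9]{Gi}. The class $\cP$ is closed
under summands and has the two-out-of-three property, and $\Ext^n(\cP,\AC)=0$ for
all $n>0$. Since $\cP$ consists of finitely presented objects and generates $\cG$,
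it is essentially small and satisfies:
\begin{itemize}
\item[$(*)$] if $M\to N$ is an epimorphism and $N$ is finitely generated, there is
a map $F\to M$ with $F\in\cP$ such that $F\to N$ is an epimorphism.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
By $(*)$ and closure of $\cP$ under kernels of epimorphisms, the dual of
\cite[Thm.~12.1]{Ke} shows that $\bD^b(\cP)\to\bD^b(\cG)$ is fully faithful. Its
image consists of objects of type $FP_\infty$.

Conversely, let $C$ be of type $FP_\infty$ with cohomology in degrees $[a,b]$. We
show by induction on $b-a$ that $C$ is in the image. If $a=b$, then $C$ is a shift
of an object of $\cP$. Suppose $a<b$. Since
$\Hom(H^bC,M)=\Hom_{\bD}(C,M[-b])$, the object $H^bC$ is finitely presented. By
$(*)$ there is a map $F\to Z^bC$, with $F\in\cP$, that induces an epimorphism onto
$H^bC$. The cone of $F[-b]\to C$ is of type $FP_\infty$ and has cohomology in
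$[a,b-1]$. This completes the induction. By part (1), $\bK^c\simeq\bD^b(\cP)$.

Next, for a complex $Y$ with absolutely clean terms,
\begin{equation}\label{acyc}
Y\in\tAC\iff\Hom(F,Y)\text{ is acyclic for all }F\in\cP.
\end{equation}
Indeed, the right side forces $Y$ to be acyclic because $\cP$ generates, and for
acyclic $Y$ we have $\Ext^1(F,Z^nY)\cong H^{n+1}\Hom(F,Y)$. It follows that
\[
\bN:=\bK\cap\tAC=\{X\in\bK:\Hom_{\bK}(\bK^c,X)=0\}.
\]

Let $Y$ have absolutely clean terms and let $F\in\cP$. The terms of $Y$ are
acyclic for the functor $\Hom(F,-)$, so $\Hom(F,\sigma_{\ge m}Y)$ computes
$\mathbf R\!\Hom(F,\sigma_{\ge m}Y)$. Hence $h^n_F(Y)=H^n\Hom(F,Y)$. By
Lemma~\ref{h} and \eqref{acyc},
\begin{equation}\label{cone}
\operatorname{Cone}(Y\to\rho Y)\in\tAC\qquad\text{for all }Y\in\bK(\AC).
\end{equation}
So every object of $\bK(\AC)$ maps to an object of $\bK$ with cone in $\tAC$. By
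the usual comparison of Verdier quotients \cite[\S10.2]{KS}, the functor
$\bK/\bN\to\bD(\AC)$ is an equivalence.

Let $\bL$ be the localizing subcategory of $\bK$ generated by $\bK^c$. As for any
localizing subcategory generated by a set of compact objects \cite{N92}, $\bL$ is
compactly generated and its inclusion has a right adjoint. Its compact objects
are those of $\bK^c$. Its right orthogonal is $\bN$. Hence $\bL$ is the left
orthogonal of $\bN$, and $\bL\to\bK/\bN$ is an equivalence
\cite[Prop.~4.9.1]{K10}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(3)]
The category $\bK$ is compactly generated if and only if $\bN=0$. If all complexes
of injectives are AC-injective, the identity of each $X\in\bN$ is null-homotopic,
so $\bN=0$. Conversely, suppose $\bN=0$ and let $A\in\tAC$. By \eqref{cone},
$\rho A\in\bN$. So $\Hom_{\bK(\cG)}(A,X)=\Hom_{\bK}(\rho A,X)=0$ for all $X\in\bK$.
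\end{proof}

These conditions do hold for some non-coherent rings. Recall that a polynomial
ring over a coherent ring need not be coherent \cite{So}.

\begin{corollary}
If $R$ is left coherent and $A=R[x_1,\dots,x_n]$, then $\bK(\Inj A)$ is compactly
generated.
\end{corollary}

\begin{proof}
Let $X\in\bN$. If $F$ is a finitely presented $R$-module, then $A\otimes_RF$ has a
resolution by finitely generated free $A$-modules. So it lies in
$\cP\subseteq\mathcal W(X)$. By Lemma~\ref{perp}, $A\otimes_RM\in\mathcal W(X)$
for every $R$-module $M$. Every $A$-module $M$ has a finite Koszul resolution by
finite sums of copies of $A\otimes_RM$, so $M\in\mathcal W(X)$. Taking $M=Z^iX$
shows that $X$ is contractible.
\end{proof}

\section{The recollement: proof of Theorem~\ref{A}}

We first construct a left adjoint that is also needed in the next section. The
use of purity follows an idea of Krause \cite{K12}; see also \cite[\S2]{EG}.

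\begin{proposition}\label{reflect}
Let $\cB_0$ be a set of objects of $\cG$, possibly empty. Let $\cT\subseteq\bK$
consist of the acyclic complexes $X$ such that $\Hom(B,X)$ is acyclic for all
$B\in\cB_0$. If $\cT$ is closed under products, then the inclusion $\cT\to\bK$ has
a left adjoint.
\end{proposition}

\begin{proof}
A complex belongs to $\cT$ if and only if it is acyclic and has the extension
property for the set of monomorphisms
\[
D^n(U')\to D^n(U)\quad(U'\subseteq U),\qquad B[-n-1]\to D^n(B)\quad(B\in\cB_0).
\]
Choose a regular cardinal $\lambda$ such that $\Ch(\cG)$ is locally
$\lambda$-presentable and all these complexes are $\lambda$-presentable. Let
$Y\to X$ be a $\lambda$-pure monomorphism with $X\in\cT$. By the definition of
purity, $Y$ inherits the extension property. Moreover $Y\to X$ is a
$\lambda$-directed colimit of split monomorphisms \cite[Prop.~2.30]{AR}. So it
induces monomorphisms on cohomology, and $Y$ is acyclic. Thus $\cT$ is closed under
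$\lambda$-pure subobjects.

By \cite[Thm.~2.33]{AR}, there are arbitrarily large regular cardinals $\gamma$
such that every $\gamma$-presentable subobject of a complex lies in a
$\gamma$-presentable $\lambda$-pure subobject. Given $Z\in\bK$, choose such a
$\gamma$ for which all quotient complexes of $Z$ are $\gamma$-presentable. Then
every chain map from $Z$ to a complex in $\cT$ factors through a
$\gamma$-presentable complex in $\cT$. Up to isomorphism there is only a set of
maps $Z\to Y_\alpha$ with $Y_\alpha\in\cT$ and $Y_\alpha$ $\gamma$-presentable. The
induced map $Z\to\prod Y_\alpha$ is a $\cT$-preenvelope: its target is in $\cT$,
and every map from $Z$ to $\cT$ factors through it.

The dual of \cite[Prop.~1.4]{N10} says that, in a triangulated category with split
idempotents, the inclusion of a thick subcategory has a left adjoint if every
object has a preenvelope in that subcategory. Here $\cT$ is thick, and idempotents
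split in $\bK$ because $\bK$ has coproducts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
$(1)\Rightarrow(2)$. Pass to homotopy categories.

$(2)\Rightarrow(3)$. Let $\varepsilon\colon vu\to\mathrm{id}$ be a natural
isomorphism and let $M\in\cG$. The functor $H^0v\colon\bT\to\cG$ is cohomological
and preserves coproducts. By \cite[Cor.~2.4]{K00}, any such functor to an AB5
category is the composite of the restricted Yoneda functor
$\bT\to\operatorname{Mod}\bT^c$ with an exact coproduct-preserving functor. The
maps $\varphi\colon c\to uM$ with $c$ compact are jointly epimorphic in
$\operatorname{Mod}\bT^c$. Therefore $M$ is the sum of the images of the maps
$H^0(\psi)$, where
\[
\psi=\varepsilon_M\circ v(\varphi)\colon vc\to M .
\]
Let $f\colon M\to\bigoplus Y_n$ be a morphism in $\bD$. Since $c$ is compact and
$u$ preserves coproducts, $u(f)\varphi$ factors through
$u(\bigoplus_{n\le r}Y_n)$ for some $r$. Applying $v$ and the naturality of
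$\varepsilon$, we see that $f\psi$ factors through $\bigoplus_{n\le r}Y_n$. Hence
the composite $Z^0(vc)\to vc\xrightarrow{\psi}M$ is $\bD$-compact. It is a morphism
of $\cG$, since $\cG$ is a full subcategory of $\bD$, and its image is that of
$H^0(\psi)$. This proves (3).

$(3)\Rightarrow(4)$. We first prove the following claim.

\smallskip
\emph{If $g\colon N\to M$ is $\bD$-compact, $X\in\bS$, and $f\colon M\to Z^0X$ is
any morphism, then $fg$ lifts to $X^{-1}$.}
\smallskip

Put $Y_n=\sigma_{\ge-n}X$ for $n\ge0$, and regard $f$ as a chain map $M\to Y_0$.
Let $j\colon Y_0\to\bigoplus Y_n$ be the inclusion. Since $X$ is acyclic, the map
$1-s$ of \eqref{tel} is invertible in $\bD$. The morphism
$w=(1-s)^{-1}jfg\colon N\to\bigoplus Y_n$ factors through a finite subsum. So it
has components $w_n\colon N\to Y_n$, almost all zero. The equation $(1-s)w=jfg$
says that $w_0=fg$ and $w_{n+1}=sw_n$. Hence the chain map
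$N\xrightarrow{fg}Y_0\subseteq Y_n$ is zero in $\bD$ for large $n$. As $Y_n$ is
K-injective, this map is null-homotopic. That proves the claim.

Now let $X=\prod X_\alpha$ with $X_\alpha\in\bS$. Apply the claim to the
projections $Z^0X\to Z^0X_\alpha$. It shows that every $\bD$-compact morphism
$N\to Z^0X$ lifts to $\prod X_\alpha^{-1}=X^{-1}$. By (3), $X^{-1}\to Z^0X$ is an
epimorphism. The same applies to all shifts, so $X$ is acyclic.

$(4)\Leftrightarrow(5)$. If $Q$ has a left adjoint, it preserves products, so (4)
holds. If (4) holds, Proposition~\ref{reflect} with $\cB_0=\emptyset$ gives a left
adjoint of $\bS\to\bK$. Then the quotient functor $Q$ has a left adjoint, by the
dual of \cite[Prop.~4.9.1]{K10}.

\smallskip
Now let $\cG$ be locally type $FP_\infty$. Use the equivalences
$\bL\simeq\bK/\bN\simeq\bD(\AC)$ from the proof of Theorem~\ref{B}. They identify
$\bD(\AC)\to\bD$ with $q=Q|_{\bL}$. Since $\bN\subseteq\bS$, the functor $q$ is a
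Verdier quotient. It preserves coproducts, so it has a right adjoint by Brown
representability. Thus (6) says exactly that $q$ has a left adjoint. Such an
adjoint is necessarily fully faithful.

$(5)\Rightarrow(6)$. Let $Q_\lambda$ be left adjoint to $Q$. For $Y\in\bD$ and
$X\in\bN$ we have $\Hom(Q_\lambda Y,X)=\Hom(Y,QX)=0$. So $Q_\lambda$ takes values
in $\bL$, and it is left adjoint to $q$.

$(6)\Rightarrow(1)$. An exact functor of stable $\infty$-categories has a left
adjoint as soon as the induced functor of homotopy categories has one. Indeed, the
unit morphisms induce bijections on $\pi_0$ of the relevant mapping spectra, and
hence, by shifting, on all homotopy groups.

Let $\mathcal K$ be the dg nerve of the dg category of complexes of injectives. It
is a stable $\infty$-category with homotopy category $\bK$. The derived
$\infty$-category $\mathcal D$ is its full subcategory of K-injective complexes
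\cite[\S1.3.5]{HA}. The full subcategory $\mathcal L$ on the objects of $\bL$ is
cocomplete and compactly generated, since this is detected in the homotopy
category \cite[\S1.4.4]{HA}.

By the observation above, the inclusion $\mathcal D\subseteq\mathcal K$ has a left
adjoint lifting $Q$. Its restriction $\tilde q\colon\mathcal L\to\mathcal D$
preserves colimits. By (6) and the same observation, $\tilde q$ has a left adjoint
$\tilde u$, and the unit $\mathrm{id}\to\tilde q\tilde u$ is an equivalence. Being a
left adjoint, $\tilde u$ preserves colimits. So $\mathcal D$ is a retract of
$\mathcal L$, which proves (1).

Finally, assume (6). The inclusion $\bS(\AC)\to\bD(\AC)$ is fully faithful and
preserves coproducts. So its left adjoint takes compact generators of $\bD(\AC)$
to compact generators of $\bS(\AC)$.
\end{proof}

\begin{remark}
The argument for $(6)\Rightarrow(1)$ also gives $(5)\Rightarrow(1)$ whenever
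$\mathcal K$ is dualizable. So (1)--(5) are equivalent as well for Efimov's
coherently assembled categories, for which $\mathcal K$ is dualizable by \cite{Ef}.
\end{remark}

\section{Gorenstein injectives: proof of Theorem~\ref{C}}

The class $\cB$ contains the injectives. We use two results of Estrada and
Gillespie.
\begin{itemize}
\item There is a set $\cB_0\subseteq\cB$ such that every object of $\cB$ is a
direct limit of objects of $\cB_0$ \cite[Thm.~2.5]{EG}.
\item If ${}^\perp\GI$ contains a generating set, then $({}^\perp\GI,\GI)$ is a
perfect cotorsion pair and defines a cofibrantly generated abelian model structure
with all objects cofibrant \cite[\S5]{EG}. That is, (3) implies (4) and (5).
\end{itemize}
The implication $(5)\Rightarrow(6)$ is trivial. The implication $(4)\Rightarrow(1)$
holds because products of fibrant objects are fibrant. So it remains to show that
each of (1) and (6) implies (2), and that (2) implies (3).

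\emph{Each of \textup{(1)} and \textup{(6)} implies \textup{(2)}.}
Every object of $\GI$ is a quotient of an injective. We claim that every product
$M=\prod M_\alpha$ of objects of $\GI$ is too. This is clear under (1). Under (6),
choose a $\GI$-preenvelope $M\to M'$. All the projections $M\to M_\alpha$ factor
through it, so it is a split monomorphism and $M$ is a quotient of $M'$.

Let $X=\prod X_\alpha$ with $X_\alpha\in\cT_\cB$. For $B\in\cB$, the complex
$\Hom(B,X)=\prod\Hom(B,X_\alpha)$ is acyclic. By the claim there is an epimorphism
$E\to Z^nX=\prod Z^nX_\alpha$ with $E$ injective. It lifts to $X^{n-1}$ because
$\Hom(E,X)$ is acyclic. Hence $X$ is acyclic, and $X\in\cT_\cB$.

\emph{\textup{(2)} implies \textup{(3)}.}
As in Krause's treatment of the noetherian case \cite[\S7]{K05}, we use a
reflection onto $\cT_\cB$. By Lemma~\ref{perp}, $\cT_\cB$ is the class attached to
$\cB_0$ in Proposition~\ref{reflect}. So $\cT_\cB\to\bK$ has a left adjoint. Apply
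it to $\rho U$. We obtain $T\in\cT_\cB$ and a chain map $U\to T$ such that
\[
\Hom(T,X)\to\Hom(U,X)
\]
is a quasi-isomorphism for every $X\in\cT_\cB$. This chain map factors as
\[
U\xrightarrow{\ \eta\ }Z^0T\subseteq\sigma_{\ge0}T\subseteq T.
\]

Fix $X\in\cT_\cB$. The complex $\sigma_{\ge0}T/Z^0T$ is bounded below and acyclic,
so it lies in $\mathcal W(X)$. The complex $T/\sigma_{\ge0}T$ is an increasing
union of bounded complexes of injectives. Injective objects lie in
$\cB\subseteq\mathcal W(X)$, so this complex also lies in $\mathcal W(X)$, by
Lemma~\ref{perp}. Therefore $\Hom(T,X)\to\Hom(Z^0T,X)$ is a quasi-isomorphism.
Hence so is
\[
\eta^*\colon\Hom(Z^0T,X)\to\Hom(U,X).
\]

Let $V$ be the pullback of the epimorphism $T^{-1}\to Z^0T$ along $\eta$. It maps
onto $U$, so it is a generator. There is an exact sequence
\[
0\to V\to U\oplus T^{-1}\to Z^0T\to0.
\]
Apply $\Hom(-,X)$. Since $\Hom(T^{-1},X)$ is acyclic and $\eta^*$ is a
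quasi-isomorphism, $\Hom(V,X)$ is acyclic. Thus
$\Ext^1(V,Z^0X)=H^1\Hom(V,X)=0$ for all $X\in\cT_\cB$. This proves (3).

Finally, if Krause's recollement exists, then condition (4) of Theorem~\ref{A}
holds, and this clearly implies (2). \qed

\section{Examples: proof of Theorem~\ref{D}}

Fix a field $k$.

\subsection{A recollement without compact objects in the derived category}
Let
\[
\Lambda=k[x_0,x_1,\dots]/(x_sx_t:s\ne t),\qquad\deg x_s=1.
\]
Let $\cM$ be the category of graded $\Lambda$-modules $M=\bigoplus_{i\ge0}M_i$
such that
\[
x_sM_i=0\quad\text{whenever }s>i.
\]
For $j\ge0$, let $P_j$ be the module $\Lambda/(x_s:s>j)$ with its generator $e_j$
in degree $j$. It has a basis consisting of $e_j$ and the elements $x_s^ae_j$ with
$s\le j$ and $a\ge1$. We have $P_j\in\cM$ and $\Hom_\cM(P_j,M)=M_j$. So the $P_j$
are noetherian projective generators, with $\operatorname{End}(P_j)=k$. Hence $\cM$
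is a locally noetherian Grothendieck category and $\bD(\cM)$ is compactly
generated.

The grading is bounded below, so the graded Nakayama lemma holds for all objects
of $\cM$. Thus every object has a minimal resolution by direct sums of the $P_j$,
and the compact objects of $\bD(\cM)$ are the bounded complexes of finite sums of
the $P_j$.

Let $\cG\subseteq\cM$ consist of the modules that are unions of finite-dimensional
submodules. It is closed under subobjects, quotients and direct sums. It is a
locally noetherian Grothendieck category, generated by the finite length objects
\[
F_{j,m}=P_j/(P_j)_{\ge m}\qquad(m>j).
\]
The inclusion $\iota\colon\cG\to\cM$ is exact. Its right adjoint $\Gamma$ is given
by $(\Gamma M)_j=\varinjlim_m\Hom(F_{j,m},M)$ and preserves direct sums. We show
that $\cG$ has the properties in Theorem~\ref{D}(1).

\smallskip
\emph{Step 1: injectives of $\cG$ are injective in $\cM$.}
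The exact functor $M\mapsto\Hom_k(M_i,k)$ is represented by an injective
$I_i\in\cM$ with $(I_i)_j=\Hom_k((P_j)_i,k)$. This space is finite-dimensional, and
it is zero for $j>i$. So $I_i\in\cG$. The simple module $k_i$ concentrated in
degree $i$ embeds in $I_i$. Direct sums of the $I_i$ lie in $\cG$, and they are
injective in $\cM$ because $\cM$ is locally noetherian. Every object of $\cG$ is an
essential extension of its socle, so it embeds in such a sum. An injective of $\cG$
is therefore a summand of one.

\smallskip
\emph{Step 2: $R^2\Gamma=0$.}
For $m>j$ define morphisms
\[
(P_j)_{\ge m+1}\xrightarrow{\ \beta\ }P_m\xrightarrow{\ \alpha\ }(P_j)_{\ge m}
\]
by
\[
\beta(x_s^{\,i-j}e_j)=x_s^{\,i-m}e_m\quad(s\le j,\ i\ge m+1),\qquad
\alpha(e_m)=\sum_{t\le j}x_t^{\,m-j}e_j .
\]
All exponents here are positive, and $x_sx_t=0$ for $s\ne t$. So $\beta$ is
$\Lambda$-linear and $\alpha\beta$ is the inclusion. Thus the inclusion factors
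through a projective. Since $\Ext^2_\cM(F_{j,m},-)\cong\Ext^1_\cM((P_j)_{\ge m},-)$,
all transition maps in
\[
(R^2\Gamma M)_j=\varinjlim_m\Ext^2_\cM(F_{j,m},M)
\]
are zero.

\smallskip
\emph{Step 3: $\cG$ satisfies the conditions of Theorem~\ref{A}.}
If $X$ is an acyclic complex of injectives of $\cM$, then
$H^n(\Gamma X)=R^2\Gamma(Z^{n-2}X)=0$. Therefore the right adjoint
$\mathbf R\Gamma$ of $\iota\colon\bD(\cG)\to\bD(\cM)$ can be computed by applying
$\Gamma$ to any complex of injectives, K-injective or not. Such complexes are
closed under direct sums, so $\mathbf R\Gamma$ preserves coproducts. Every object
of $\bD(\cG)$ is represented by a complex of injectives of $\cG$. By Step~1 this
gives $\mathbf R\Gamma\circ\iota\cong\mathrm{id}$. So condition (2) of
Theorem~\ref{A} holds. As $\cG$ is locally noetherian, all six conditions hold.

\smallskip
\emph{Step 4: $\bD(\cG)$ has no nonzero compact object.}
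Let $C\in\bD(\cG)$ be compact. Since $\mathbf R\Gamma$ preserves coproducts,
$\iota C$ is compact. So it is isomorphic to a bounded complex $P$ of finite sums
of the $P_j$. After removing contractible summands, we may assume that every
component of the differential of the form $P_j\to P_j$ is zero.

Suppose $P\ne0$, and let $s$ be the largest index such that $P_s$ occurs in $P$.
Localization at $x_s$ is exact and kills $\cG$. The cohomology of $P$ lies in
$\cG$, so $P[x_s^{-1}]$ is acyclic. But $P_j[x_s^{-1}]=0$ for $j<s$, while
$P_s[x_s^{-1}]\cong k[x_s^{\pm1}]$. So $P[x_s^{-1}]$ is a nonzero complex with zero
differential, a contradiction. Hence $\iota C=0$, and
$C\cong\mathbf R\Gamma\iota C=0$.

\smallskip
\emph{Step 5: no nonzero $M\in\cG$ has finite projective dimension.}
Let $\cdots\to P^{-1}\to P^0\to M$ be a minimal projective resolution in $\cM$. No
$P_j$ lies in $\cG$, so $P^0$ and $P^{-1}$ are nonzero. Suppose $n\ge1$ and
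$P^{-n}$ has a summand $P_s$. By minimality, $d(e_s)$ lies in a sum of summands
$P_j$ with $j<s$. These are killed by $x_s$. So $x_se_s$ is a nonzero element of
$\ker d$, and $P^{-n-1}\ne0$. Thus all $P^{-n}$ are nonzero. For
$B=\bigoplus_ik_i\in\cG$, Step~1 and minimality give
\[
\Ext^n_\cG(M,B)=\Ext^n_\cM(M,B)=\Hom(P^{-n},B)\ne0\qquad\text{for all }n\ge0 .
\]
This proves Theorem~\ref{D}(1). \qed

\subsection{A ring for which $\bK(\Inj R)$ is not compactly generated}
Write the ring of Theorem~\ref{D}(2) as $R=k\oplus V$, where $V^2=0$ and $V$ has
countably infinite dimension. Let $F\in\cP$ and let $R^n\to F$ be a projective
cover. Its kernel lies in $\cP$ and is killed by $V$. If the kernel were nonzero,
its summand $k$ would lie in $\cP$. But $k$ is not finitely presented. So $F$ is
free. Hence every module is absolutely clean, and $\bN=\bS$.

Let $W=k^{\mathbb N}$, regarded as an $R$-module killed by $V$. The module
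$E=\Hom_k(R,W)$ is injective, and there is an exact sequence
\[
0\to W\to E\to\Hom_k(V,W)\to0.
\]
The last term is killed by $V$, and it is isomorphic to $W^{\mathbb N}\cong W$. The
sequence does not split, because $VE\neq0$. Splicing copies of it gives an acyclic
complex $\cdots\to E\to E\to\cdots$ that is not contractible. So $\bN\ne0$, and
$\bK(\Inj R)$ is not compactly generated. Together with Theorem~\ref{B}(3), this
proves Theorem~\ref{D}(2). \qed

\subsection{A category without Gorenstein injective preenvelopes}
Let $A=k[x_1,x_2,\dots]/(x_1^2,x_2^2,\dots)$ and $A_m=A/(x_i:i>m)$. For an
$A$-module $M$ put
\[
M^{(m)}=\Hom_A(A_m,M)=\{y\in M:x_iy=0\text{ for all }i>m\}.
\]
Let $\cG$ be the category of modules with $M=\bigcup_mM^{(m)}$. It is a locally
noetherian Grothendieck category with finite length generators $A_m$. The product
of a family $(M_\alpha)$ in $\cG$ is $\bigcup_m\prod_\alpha M_\alpha^{(m)}$.

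An object $E$ is injective if and only if each $E^{(m)}$ is an injective
$A_m$-module. One direction holds because $(-)^{(m)}$ is right adjoint to an exact
functor, and the other is Baer's criterion. Over the finite-dimensional local
self-injective algebra $A_m$, the injective modules are the free modules.

Put $\Delta=k[x]/(x^2)$. Let $T$ be the acyclic complex with $\Delta$ in every
degree and differential $x$, and let $J=\sigma_{\ge0}T$. In both complexes
$\omega=x$ is a cocycle of degree $0$, and its class in $H^0J$ is nonzero. Fix
$n\ge1$. Set $C_n=T$ and $C_i=J$ for $i\ne n$, and define
\[
X_n=\varinjlim_l\;C_1\otimes_k\cdots\otimes_kC_l ,
\]
with transition maps $y\mapsto y\otimes\omega$. Here $x_i$ acts on the $i$th factor
for $i\le l$, and as zero for $i>l$. This is a complex in $\cG$, and
\[
X_n^{(m)}=C_1\otimes\cdots\otimes C_m\otimes V_{n,m},\qquad
V_{n,m}=\varinjlim_l\;xC_{m+1}\otimes\cdots\otimes xC_l .
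\]
The complex $V_{n,m}$ has zero differential. The terms of $X_n^{(m)}$ are free over
$A_m$, so $X_n$ is a complex of injectives.

For $m\ge n$, the complex $\Hom(A_m,X_n)=X_n^{(m)}$ has $T$ as a tensor factor and
so is acyclic. Hence $X_n=\bigcup_{m\ge n}X_n^{(m)}$ is acyclic. Every injective $E$
is the union of the free $A_m$-modules $E^{(m)}$, $m\ge n$. So $\Hom(E,X_n)$ is
acyclic by Lemma~\ref{perp}. Thus $X_n\in\cT_\cB$ for $\cB=\Inj\cG$.

Let $\omega_n=\omega\otimes\omega\otimes\cdots\in X_n^{(0)}$. For $m<n$, the
K\"unneth formula shows that $\omega_n$ is not a coboundary in
$X_n^{(m)}=J^{\otimes m}\otimes V_{n,m}$. So the cocycle $(\omega_n)_n$ is not a
coboundary in $\prod_nX_n^{(m)}$ for any $m$. Therefore the product of the $X_n$ in
$\Ch(\cG)$ is not acyclic. Condition (2) of Theorem~\ref{C} fails, and hence all
six conditions fail. This proves Theorem~\ref{D}(3). \qed

\medskip
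In a locally noetherian category the absolutely clean objects are the injectives.
So the last example also shows that (G3) does not extend to all locally type
$FP_\infty$ categories.

\end{document}
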